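\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ds}{\displaystyle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\bf\large A Lyapunov function for the Lotka-Volterra competition patch model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Shi, Shuai and Wu classified the global dynamics of two weakly competing species on a strongly connected, cycle-balanced network of patches. We give a short and self-contained proof of their theorem by showing that every equilibrium which neither species can invade has an explicit global Lyapunov function. Competitive exclusion, coexistence, the neutrally stable borderline cases and convergence to a continuum of equilibria all follow from one computation. The theory of monotone dynamical systems and the Tree-Cycle identity are not needed.
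\end{abstract}

\section{Introduction}

Whether two competitors can share a fragmented habitat depends on the quality of the fragments and on how individuals move among them. Patch models describe both effects by coupling local population equations along a network \cite{Levin}. A basic question for such models is whether the fate of a rare invader determines the long-time outcome for all initial populations.

We study this question for the Lotka-Volterra system on $n\ge2$ patches:
\begin{equation}\label{main}
\begin{cases}
u_i'=\mu_u\ds\sum_{j=1}^nL_{ij}u_j+u_i(p_i-u_i-cv_i),& i=1,\dots,n,\ t>0,\\
v_i'=\mu_v\ds\sum_{j=1}^nL_{ij}v_j+v_i(q_i-bu_i-v_i),& i=1,\dots,n,\ t>0,\\
u(0)=u_0\ge(\not\equiv)\,\bm0,\quad v(0)=v_0\ge(\not\equiv)\,\bm0.
\end{cases}
\end{equation}
In patch $i$ the species have densities $u_i,v_i$ and growth rates $p_i,q_i$. The constants $b,c$ measure the competition between them, and $\mu_u,\mu_v>0$ are their dispersal rates. For $i\ne j$, the entry $L_{ij}\ge0$ of the connection matrix $L$ describes movement from patch $j$ to patch $i$, and $L_{jj}=-\sum_{i\ne j}L_{ij}$. Let $\mathcal G$ be the digraph with an arc of weight $L_{ij}$ from $j$ to $i$ whenever $L_{ij}>0$. The weight of a cycle or walk is the product of the weights of its arcs. Our hypotheses are those of \cite{CSSW}:
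\begin{enumerate}
\item[(A1)] The numbers $b,c,p_i,q_i$ are positive, and $bc\le1$.
\item[(A2)] $L$ is irreducible, that is, $\mathcal G$ is strongly connected.
\item[(A3)] $\mathcal G$ is cycle-balanced: reversing any directed cycle of $\mathcal G$ gives a cycle of $\mathcal G$ with the same weight.
\end{enumerate}

Under (A1)-(A3), Chen, Shi, Shuai and Wu \cite[Theorem 3.2]{CSSW} proved that two principal eigenvalues determine the global dynamics of \eqref{main}. Either one equilibrium is globally asymptotically stable, or every solution converges to a point on a segment of equilibria (see Theorem \ref{thm-class}). Their proof first establishes the linear stability of positive equilibria by the Tree-Cycle identity of \cite{LS}. A second estimate rules out bistability, and three results on monotone systems \cite{Hess,Smith} then give global conclusions. The borderline cases require a perturbation of $(b,c)$, and the segment of equilibria requires a further convergence theorem \cite{HS}.

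This strategy comes from the reaction-diffusion counterpart of \eqref{main}, which was classified by He and Ni \cite{HN} and, with advection, by Zhou and Xiao \cite{ZX}. For nonlocal dispersal, Bai and Li \cite{BL} replaced linearization at positive steady states by direct proofs of uniqueness and nonexistence, but their argument also rests on monotonicity. Another line of work uses the Lyapunov function $\int_U^u(s-U)s^{-1}ds$ of Volterra and Goh \cite{Goh}, with weights that depend on the location \cite{LS,NSW}. In this way Ni, Shi and Wang \cite{NSW} proved the global stability of a given positive steady state $(U,V)$ without monotonicity. For constant diffusion and competition rates, their condition reads $(bc)^2<\min(U/V)/\max(U/V)$, so it does not cover the whole range $bc\le1$.

Our proof uses a different function. To an equilibrium $E=(U,V)$ that neither species can invade, we attach
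\begin{equation}\label{H}
H_E(u,v)=\sum_{i=1}^n\alpha_i\left[\int_{U_i}^{u_i}\frac{(s-U_i)|s-U_i|}{s}\,ds+c^3\int_{V_i}^{v_i}\frac{(s-V_i)|s-V_i|}{s}\,ds\right],
\end{equation}
where the weights $\alpha_i$ symmetrize $L$. The first integrand is $U_i$ times an increasing function of $s/U_i$, and this makes the dispersal terms dissipative. Its product with $s$ depends only on $s-U_i$, and this removes the ratio $U_i/V_i$ from the reaction terms. What remains is a cubic expression that is nonnegative when $bc\le1$. The formula also makes sense when $U=\bm0$ or $V=\bm0$, so all cases can be treated together.

Several ingredients are borrowed. The cubic inequality in Lemma \ref{lem-cubic}, with its factor $c^3$, is a version for arbitrary signs of the one that He and Ni \cite{HN} applied to eigenfunctions and steady states, and that was used again in \cite{BL,CSSW}. Lemma \ref{lem-sym} is Kolmogorov's reversibility criterion \cite{Kelly}, and Lemma \ref{lem-diss} is the usual dissipation identity for relative entropies (cf.\ \cite{MMP}). Saturated equilibria, and their construction by adding a small immigration term, come from Hofbauer \cite{Hof}; see also \cite{HofS}. We prove each of these facts below. To the best of our knowledge, the function \eqref{H}, which lets the cubic inequality act on arbitrary solutions, is new.

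Section 2 symmetrizes $L$ and constructs an equilibrium that cannot be invaded. In Section 3 we differentiate \eqref{H} and deduce the classification, and we also recover the linear stability theorem of \cite{CSSW}. Section 4 contains closing comments.

\section{Preliminaries}

Assumptions (A1)-(A3) are in force from now on. For $x\in\R^n$ we write $x\ge\bm0$ if all entries are nonnegative, $x>\bm0$ if moreover $x\ne\bm0$, and $x\gg\bm0$ if all entries are positive.

\subsection{Matrices and graphs}

Cycle balance enters only through the next lemma, whose classical proof is recalled in the Appendix.

\begin{lemma}\label{lem-sym}
There are $\alpha_1,\dots,\alpha_n>0$ such that $\alpha_iL_{ij}=\alpha_jL_{ji}$ for all $i,j$.
\end{lemma}

Put $\theta_i=1/\alpha_i$. Then $(L\theta)_i=\theta_i\sum_jL_{ji}=0$. For $\mu>0$ and $h\in\R^n$, the matrix $M=\mu L+\diag(h)$ is self-adjoint for the inner product $\langle x,y\rangle=\sum_i\alpha_ix_iy_i$, and definiteness will always refer to this inner product. Let $-\lambda_1(\mu,h)$ be the largest eigenvalue of $M$. Thus $\lambda_1(\mu,h)\ge0$ exactly when $M$ is negative semidefinite, and in that case $\langle x,Mx\rangle=0$ implies $Mx=\bm0$.

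\begin{lemma}\label{lem-diss}
Let $M=\mu L+\diag(h)$ with $\mu>0$, and suppose that $MU=\bm0$ for some $U\gg\bm0$. Let $x\in\R^n$, and let $g$ be strictly increasing on an interval containing the numbers $\xi_i=x_i/U_i$. Then
\begin{equation}\label{diss}
\sum_{i=1}^n\alpha_iU_i\,g(\xi_i)(Mx)_i\le0,
\end{equation}
with equality if and only if $x$ is a multiple of $U$. In particular, $M$ is negative semidefinite, $\ker M=\R U$ and $\lambda_1(\mu,h)=0$.
\end{lemma}

\begin{proof}
We have $(Mx)_i=(Mx)_i-\xi_i(MU)_i=\mu\sum_{j\ne i}L_{ij}U_j(\xi_j-\xi_i)$. Since $\alpha_iL_{ij}U_iU_j$ is symmetric in $i$ and $j$, the sum in \eqref{diss} equals
\[
-\mu\sum_{i<j}\alpha_iL_{ij}U_iU_j\,(\xi_i-\xi_j)\big(g(\xi_i)-g(\xi_j)\big)\le0.
\]
It vanishes exactly when $\xi_i=\xi_j$ along every arc, which by (A2) means that all $\xi_i$ are equal. The last assertion is the case $g(s)=s$.
\end{proof}

\subsection{Dynamical systems}

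The set $X=\R^n_+\times\R^n_+$ is forward invariant for the equations in \eqref{main}. Solutions in $X$ are global, because the total populations grow at most exponentially. On a bounded time interval we have $u'\ge(\mu_uL-kI)u$ for some constant $k$, so $u(t)\ge e^{-kt}e^{t\mu_uL}u_0$. By (A2), $u_0>\bm0$ therefore implies $u(t)\gg\bm0$ for all $t>0$, and the same holds for $v$. In particular, each of the two components of an equilibrium in $X$ is either $\bm0$ or $\gg\bm0$. An equilibrium is \emph{globally asymptotically stable} if it is Lyapunov stable in $X$ and attracts every solution with $u_0,v_0>\bm0$.

For $E=(U,V)\in X$, define
\[
A_E=\mu_uL+\diag(p-U-cV),\qquad B_E=\mu_vL+\diag(q-bU-V).
\]
Then $E$ is an equilibrium if and only if $A_EU=B_EV=\bm0$. An equilibrium $E$ is called \emph{saturated} if $A_E$ and $B_E$ are both negative semidefinite. By Lemma \ref{lem-diss} this condition is automatic for a species that is present. For an absent species, it says that the growth rate of a rare invader is not positive.

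\begin{lemma}\label{lem-exist}
System \eqref{main} has a saturated equilibrium. This remains true when $b=c=0$.
\end{lemma}

\begin{proof}
We use the Poincar\'e-Miranda form of Brouwer's theorem \cite{Kulpa}: a continuous vector field on a closed box has a zero if, for each $k$, its $k$-th component is positive on one of the two faces orthogonal to the $k$-th axis and negative on the other.

Choose $K>0$ with $K\theta_i(K\theta_i-\max\{p_i,q_i\})\ge1$ for all $i$, and consider the box $\bm0\le u,v\le K\theta$. Add $\varepsilon\in(0,1)$ to the right side of each of the $2n$ equations. The new right side for $u_i$ is positive on the face $u_i=0$. It is negative on the face $u_i=K\theta_i$, because there $(Lu)_i\le K(L\theta)_i=0$. The same is true for $v_i$. Hence the new field has a zero $E^\varepsilon=(U^\varepsilon,V^\varepsilon)$, which must lie in the interior of the box.

The matrix $A_{E^\varepsilon}+\diag(\varepsilon/U_i^\varepsilon)$ annihilates $U^\varepsilon\gg\bm0$, so it is negative semidefinite by Lemma \ref{lem-diss}. Therefore $A_{E^\varepsilon}$ is negative semidefinite, and so is $B_{E^\varepsilon}$ for the same reason. Any limit point of $E^\varepsilon$ as $\varepsilon\to0$ is a saturated equilibrium.
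\end{proof}

The trivial equilibrium $E_0=(\bm0,\bm0)$ is not saturated, since
\begin{equation}\label{zero}
\langle\theta,(\mu L+\diag(r))\theta\rangle=\sum_{i=1}^nr_i\theta_i>0\quad\text{for all }\mu>0,\ r\gg\bm0.
\end{equation}
We also recover the familiar fact that, for such $\mu$ and $r$, the single-species equations
\begin{equation}\label{single}
\mu(Lw)_i+w_i(r_i-w_i)=0,\qquad i=1,\dots,n,
\end{equation}
have exactly one solution $w^*(\mu,r)\gg\bm0$. Existence follows from \eqref{zero} and Lemma \ref{lem-exist} with $b=c=0$. If $w$ and $\tilde w$ are positive solutions and $k=w_i/\tilde w_i=\max_jw_j/\tilde w_j>1$, then $0=\mu(L(w-k\tilde w))_i+w_i(\tilde w_i-w_i)<0$, which is absurd. So $w\le\tilde w$, and by symmetry $w=\tilde w$.

Write $u^*=w^*(\mu_u,p)$ and $v^*=w^*(\mu_v,q)$. The semitrivial equilibria are $E_1=(u^*,\bm0)$ and $E_2=(\bm0,v^*)$, and we set
\[
\Lambda_1=\lambda_1(\mu_v,q-bu^*),\qquad \Lambda_2=\lambda_1(\mu_u,p-cv^*).
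\]
The Jacobian matrix at $E_1$ is block triangular. Its diagonal blocks are the negative definite matrix $A_{E_1}-\diag(u^*)$ and the matrix $B_{E_1}$. Thus $E_1$ is linearly stable if and only if $\Lambda_1>0$, and likewise for $E_2$ and $\Lambda_2$.

Let $\Sigma$ denote the set of saturated equilibria. We have shown that
\begin{equation}\label{Sigma}
\Sigma=\{\text{positive equilibria}\}\cup\{E_k:\ k\in\{1,2\},\ \Lambda_k\ge0\}\ne\emptyset.
\end{equation}

\section{Global dynamics}

We begin with the inequality in which the condition $bc\le1$ is used.

\begin{lemma}\label{lem-cubic}
For all real $x$ and $y$,
\[
\Gamma(x,y):=x|x|(x+cy)+c^3y|y|(bx+y)\ge0,
\]
and $\Gamma(x,y)=0$ implies $x+cy=bx+y=0$.
\end{lemma}

\begin{proof}
With $z=cy$ we have
\begin{align*}
\Gamma&=|x|^3+|z|^3+xz(|x|+bc|z|)\\
&\ge|x|^3+|z|^3-|x||z|(|x|+|z|)=(|x|-|z|)^2(|x|+|z|).
\end{align*}
If $\Gamma=0$, then $|x|=|z|$, and the first line becomes $|x|\big(2x^2+(1+bc)xz\big)=0$. So either $x=z=0$, or $z=-x$ and $bc=1$. In both cases $x+cy=bx+y=0$.
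\end{proof}

For $E=(U,V)\in\Sigma$, let
\[
X_E=\{(u,v)\in X:\ u\gg\bm0\text{ if }U\gg\bm0,\text{ and }v\gg\bm0\text{ if }V\gg\bm0\}.
\]
This set is forward invariant and relatively open in $X$, and it contains $E$ and the interior of $X$. Define $H_E$ on $X_E$ by \eqref{H}, where an integrand is read as $s$ when the corresponding $U_i$ or $V_i$ is zero.

Each integral in \eqref{H} is a nonnegative $C^1$ function of its upper limit, and vanishes only when its two limits agree. It tends to infinity as the upper limit tends to infinity. If the lower limit is positive, it also tends to infinity as the upper limit tends to zero. Hence $H_E$ is $C^1$, it is positive except at $E$, and its sublevel sets are compact subsets of $X_E$. Its derivative $\dot H_E$ along the vector field of \eqref{main} is a continuous function on $X_E$.

\begin{lemma}\label{lem-Lyap}
Let $E=(U,V)\in\Sigma$. Then $\dot H_E\le0$ on $X_E$. If $\dot H_E(u,v)=0$, then
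\begin{equation}\label{same}
(u,v)\in\Sigma,\qquad u+cv=U+cV,\qquad bu+v=bU+V.
\end{equation}
\end{lemma}

\begin{proof}
Put $A=A_E$, $B=B_E$, $\phi=u-U$ and $\psi=v-V$. System \eqref{main} reads
\[
u_i'=(Au)_i-u_i(\phi_i+c\psi_i),\qquad v_i'=(Bv)_i-v_i(b\phi_i+\psi_i).
\]
Therefore
\begin{equation}\label{Hdot}
\dot H_E=\sum_{i=1}^n\alpha_i\frac{\phi_i|\phi_i|}{u_i}(Au)_i+c^3\sum_{i=1}^n\alpha_i\frac{\psi_i|\psi_i|}{v_i}(Bv)_i-\sum_{i=1}^n\alpha_i\Gamma(\phi_i,\psi_i),
\end{equation}
where the quotients mean $u_i$ if $U=\bm0$ and $v_i$ if $V=\bm0$.

We claim that the first sum is nonpositive and vanishes only if $Au=\bm0$. If $U=\bm0$, the sum is $\langle u,Au\rangle$, and the claim holds because $A$ is negative semidefinite. If $U\gg\bm0$, then
\[
\frac{\phi_i|\phi_i|}{u_i}=U_i\,g\Big(\frac{u_i}{U_i}\Big),\qquad g(s)=\frac{(s-1)|s-1|}{s}.
\]
Since $g'(s)=|s-1|(s+1)/s^2$, the function $g$ is strictly increasing on $(0,\infty)$, and the claim follows from Lemma \ref{lem-diss}. In the same way, the second sum is nonpositive and vanishes only if $Bv=\bm0$.

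Lemma \ref{lem-cubic} now gives $\dot H_E\le0$. Equality forces $Au=Bv=\bm0$ and $\phi+c\psi=b\phi+\psi=\bm0$. The latter identities give $A_{(u,v)}=A$ and $B_{(u,v)}=B$, so $(u,v)$ is a saturated equilibrium.
\end{proof}

\begin{proposition}\label{prop-conv}
Let $E=(U,V)\in\Sigma$. Then $E$ is Lyapunov stable, and every solution of \eqref{main} converges to a point that satisfies \eqref{same}.
\end{proposition}

\begin{proof}
The sets $\{H_E<\delta\}$ are forward invariant neighborhoods of $E$ in $X$, and they shrink to $E$ as $\delta\to0$. So $E$ is stable.

For $t\ge1$, a solution of \eqref{main} lies in $X_E$, and hence in a compact sublevel set of $H_E$. As $H_E\ge0$, there are times $t_k\to\infty$ at which $\dot H_E$ tends to zero. Along a subsequence, $(u(t_k),v(t_k))$ converges to some $\bar E\in X_E$ with $\dot H_E(\bar E)=0$. By Lemma \ref{lem-Lyap}, $\bar E$ satisfies \eqref{same}. In particular $\bar E\in\Sigma$, so $\bar E$ is stable by the first paragraph. A solution that accumulates at a stable equilibrium converges to it.
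\end{proof}

To state the classification we use the subsets of $Q=\{(\mu_u,\mu_v):\mu_u,\mu_v>0\}$ from \cite{CSSW,HN}:
\[
\begin{array}{lll}
S_u=\{\Lambda_1>0\},& S_{u,0}=\{\Lambda_1=0\},& S_-=\{\Lambda_1<0,\ \Lambda_2<0\},\\[1mm]
S_v=\{\Lambda_2>0\},& S_{v,0}=\{\Lambda_2=0\},& S_{0,0}=\{\Lambda_1=\Lambda_2=0\}.
\end{array}
\]
The exceptional case will be
\begin{equation}\label{D}
bc=1\quad\text{and}\quad u^*=cv^*.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{CSSW}}]\label{thm-class}
Under {\rm(A1)-(A3)}, the four sets below form a partition of $Q$, and \eqref{main} behaves on them as follows.
\begin{enumerate}
\item[{\rm(i)}] On $(S_u\cup S_{u,0})\setminus S_{0,0}$, the equilibrium $E_1$ is globally asymptotically stable.
\item[{\rm(ii)}] On $(S_v\cup S_{v,0})\setminus S_{0,0}$, the equilibrium $E_2$ is globally asymptotically stable.
\item[{\rm(iii)}] On $S_-$, there is exactly one positive equilibrium, and it is globally asymptotically stable.
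\item[{\rm(iv)}] The set $S_{0,0}$ consists of the pairs for which \eqref{D} holds. On it, the compact segment
\[
\mathcal C=\{(\rho u^*,(1-\rho)u^*/c):\ \rho\in[0,1]\}
\]
consists of stable equilibria and is the global attractor: every solution converges to a point of $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one solution of \eqref{main}. Proposition \ref{prop-conv} compares its limit with every $(U,V)\in\Sigma$. Hence $W=U+cV$ and $bU+V$ do not depend on the choice of $(U,V)\in\Sigma$, and neither do the matrices $A=A_{(U,V)}$ and $B=B_{(U,V)}$. Moreover $W\gg\bm0$, because $E_0\notin\Sigma$.

\medskip\noindent\underline{\emph{Step 1}} If $\Sigma$ contains two distinct points $(U,V)$ and $(\tilde U,\tilde V)$, then \eqref{D} holds.

Indeed, $\tilde U-U=-c(\tilde V-V)$ and $\tilde V-V=-b(\tilde U-U)$. So $bc=1$, and $\tilde U-U$ is a nonzero vector in $\ker A\cap\ker B$. At least one of $U,\tilde U$ is $\gg\bm0$, so $\ker A$ is a line by Lemma \ref{lem-diss}. Similarly $\ker B$ is a line. The two lines coincide, and thus they contain $U$, $V$ and $W$. Since $bU+V=bW$, the identities $AW=\bm0$ and $B(bW)=\bm0$ say that $W$ and $bW$ solve \eqref{single} with $(\mu,r)=(\mu_u,p)$ and $(\mu_v,q)$, respectively. Hence $u^*=W$ and $v^*=bW$, which gives \eqref{D}.

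\medskip\noindent\underline{\emph{Step 2}} If \eqref{D} holds, then $\Lambda_1=\Lambda_2=0$ and $\Sigma=\mathcal C$.

In this case $\Lambda_1=\lambda_1(\mu_v,q-v^*)=0$ and $\Lambda_2=\lambda_1(\mu_u,p-u^*)=0$ by Lemma \ref{lem-diss}. So $E_1\in\Sigma$. It follows that $W=u^*$, $A=\mu_uL+\diag(p-u^*)$ and $B=\mu_vL+\diag(q-v^*)$, and both matrices have kernel $\R u^*$. Every $E\in\mathcal C$ has $A_E=A$ and $B_E=B$, and is therefore a saturated equilibrium. Conversely, if $(U,V)\in\Sigma$, then $U\in\R u^*$, $U+cV=u^*$ and $U,V\ge\bm0$, so $(U,V)\in\mathcal C$.

\medskip\noindent\underline{\emph{Step 3}} On $S_{0,0}$ both $E_1$ and $E_2$ belong to $\Sigma$, so \eqref{D} holds by Step 1. Together with Step 2 and Proposition \ref{prop-conv}, this proves (iv).

Outside $S_{0,0}$, condition \eqref{D} fails by Step 2. By Step 1 the nonempty set $\Sigma$ is then a single point, which is globally asymptotically stable by Proposition \ref{prop-conv}. According to \eqref{Sigma}, this point is $E_1$ if $\Lambda_1\ge0$, it is $E_2$ if $\Lambda_2\ge0$, and it is the only positive equilibrium if $\Lambda_1,\Lambda_2<0$. In particular, exactly one of these three cases occurs. This proves the partition and (i)-(iii).
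\end{proof}

The proof above does not use the linear stability of positive equilibria. That property follows from the same two inequalities, applied to the leading term of $H_E$ at $E$.

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{CSSW}}]\label{thm-lin}
Assume {\rm(A1)-(A3)}, and let $E=(U,V)$ be a positive equilibrium of \eqref{main}. If \eqref{D} fails, then all eigenvalues of the Jacobian matrix at $E$ have negative real part. If \eqref{D} holds, then $E$ is linearly neutrally stable, that is, the largest real part is zero.
\end{theorem}

\begin{proof}
The linearized system is
\[
\phi_i'=(A_E\phi)_i-U_i(\phi_i+c\psi_i),\qquad \psi_i'=(B_E\psi)_i-V_i(b\phi_i+\psi_i).
\]
For $N=\frac13\sum_i\alpha_i\big(|\phi_i|^3/U_i+c^3|\psi_i|^3/V_i\big)$ we obtain
\[
\dot N=\sum_{i=1}^n\alpha_i\frac{\phi_i|\phi_i|}{U_i}(A_E\phi)_i+c^3\sum_{i=1}^n\alpha_i\frac{\psi_i|\psi_i|}{V_i}(B_E\psi)_i-\sum_{i=1}^n\alpha_i\Gamma(\phi_i,\psi_i).
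\]
Lemma \ref{lem-diss} with $g(s)=s|s|$ and Lemma \ref{lem-cubic} give $\dot N\le0$, so no eigenvalue has positive real part. If \eqref{D} holds, then $E$ lies on the segment $\mathcal C$ of equilibria, and zero is an eigenvalue.

If $\dot N=0$ at a nonzero $(\phi,\psi)$, then $A_E\phi=B_E\psi=\bm0$ and $\phi+c\psi=b\phi+\psi=\bm0$. For small $\varepsilon>0$, the point $E+\varepsilon(\phi,\psi)$ is then a second positive equilibrium, so \eqref{D} holds by Step 1 above. Thus, if \eqref{D} fails, $\dot N<0$ away from the origin. Both $N$ and $\dot N$ are continuous and positively homogeneous of degree three, so $\dot N\le-\delta N$ for some $\delta>0$. All solutions of the linearized system therefore decay exponentially.
\end{proof}

\section{Conclusion}

The classification for \eqref{main} reduces to two facts: a saturated equilibrium always exists, and each one has the Lyapunov function \eqref{H}. Saturation is a non-strict inequality, so the neutrally stable cases need no separate argument. The same function excludes bistability and yields convergence to a single point when there is a segment of equilibria.

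Assumption (A3) is needed here because the two species must be summed with the same weights $\alpha_i$ in \eqref{Hdot}. It is conjectured in \cite{CSSW} that Theorem \ref{thm-class} holds without (A3). The present argument does not decide this conjecture.

\section*{Appendix}

\begin{proof}[\underline{Proof of Lemma \ref{lem-sym}}]
By (A2) every arc lies on a cycle, so by (A3) the reverse of every arc is an arc. For a walk $\gamma$, let $R(\gamma)$ be the weight of the reversed walk divided by the weight of $\gamma$. Then $R$ is multiplicative under concatenation, and reversal replaces it by its reciprocal. The arcs of a closed walk split into cycles, so $R=1$ on closed walks by (A3). Hence all walks from vertex $1$ to vertex $i$ have the same value of $R$, which we call $\alpha_i$. If $L_{ij}>0$, appending the arc from $j$ to $i$ to a walk from $1$ to $j$ gives $\alpha_i=\alpha_jL_{ji}/L_{ij}$. If $L_{ij}=0$, then $L_{ji}=0$ as well.
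\end{proof}

\end{document}
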